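# A short proof of the martingale central limit theorem for infinite-dimensional piecewise deterministic Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riedler, Thieullen and Wainrib proved a functional central limit theorem for Hilbert-space-valued martingales associated with piecewise deterministic Markov processes (PDMPs). We give a short proof, under weaker hypotheses, using only real martingales. One estimate for characteristic functions gives the finite-dimensional distributions. Because $\cos u-1+u^2/2$ is convex, the same estimate also controls the oscillation of the paths. The proof needs no tightness criterion, martingale problem or earlier central limit theorem.

## 1. The theorem

Let $\mathcal E$ be a separable real Hilbert space, identified with its dual. For a path $w$ write $\|w\|_T=\sup_{t\le T}\|w_t\|$.

We use the setting of [RTW]. For each $n$, $X^n=(U^n,\Theta^n)$ is a PDMP on $H\times K_n$, where $H$ is a separable Hilbert space and $K_n$ is countable. Between the jump times $\tau_1<\tau_2<\cdots$, the component $\Theta^n$ is constant and the continuous component $U^n$ follows a deterministic flow. Jumps occur at a rate $\Lambda^n$ that is locally integrable along the flow, and the new value of $\Theta^n$ is drawn from a kernel $\mu^n$. Almost surely $\tau_k\to\infty$.

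Given maps $z^n:K_n\to\mathcal E$ and constants $\alpha_n>0$, put

$$b^n(u,\theta)=\Lambda^n(u,\theta)\int\big(z^n(\xi)-z^n(\theta)\big)\,\mu^n((u,\theta),d\xi),$$

$$M^n_t=z^n(\Theta^n_t)-z^n(\Theta^n_0)-\int_0^t b^n(X^n_s)\,ds,\qquad Z^n=\sqrt{\alpha_n}\,M^n .$$

The jump intensity $\nu^n_s(dx)$ of $Z^n$ is the image of $\Lambda^n(X^n_{s-})\mu^n(X^n_{s-},d\xi)$ under $\xi\mapsto\sqrt{\alpha_n}\,(z^n(\xi)-z^n(\Theta^n_{s-}))$. For a possibly random function $h(s,x)$ write

$$h*N^n_t=\sum_{\tau_k\le t}h(\tau_k,\Delta Z^n_{\tau_k}),\qquad h*\nu^n_t=\int_0^t\!\!\int_{\mathcal E}h(s,x)\,\nu^n_s(dx)\,ds .$$

Thus $Z^n=x*(N^n-\nu^n)$, and $1*\nu^n_t<\infty$ almost surely. We keep the standing assumption of [RTW, §3]:

$$\mathbb E\big[\|x\|^2*\nu^n_t\big]<\infty\quad\text{for all }n,t. \tag{1}$$

Let $G(s)$ be symmetric nonnegative operators such that $\int_0^tG(s)\,ds$ exists and is of trace class. Let $W$ be the continuous centred Gaussian process in $\mathcal E$ with independent increments and

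$$c_\phi(t):=\mathbb E(\phi,W_t)^2=\int_0^t(\phi,G(s)\phi)\,ds .$$

Conditions involving $t>0$, $\beta>0$ or $\phi\in\mathcal E$ are required for all their values.

**Theorem A** ([RTW, Theorems 5.1 and 5.2]).

(i) *Assume the following.*

- **(D1)** *We have $\sup_n\mathbb E[\|x\|^2*\nu^n_t]<\infty$. There are an orthonormal basis $(e_k)$, summable constants $\gamma_k>0$, and a function $\kappa$ with $\kappa(0+)=0$, such that*
$$\mathbb E\big[(e_k,x)^2*\nu^n_t\mid X^n_0=(u,\theta)\big]\le\gamma_k\kappa(t)$$
*for all $n,k$ and all $(u,\theta)$ outside a set that the process almost surely never reaches.*
- **(D2)** $\mathbb E[1_{\{|(\phi,x)|>\beta\}}*\nu^n_t]\to0$.
- **(D3a)** $\int_0^t\mathbb E\big|\int(\phi,x)^2\nu^n_s(dx)-(\phi,G(s)\phi)\big|\,ds\to0$.
- **(D3b)** *The jumps of all the $Z^n$ are almost surely bounded in norm by one constant $R$.*

*Then $Z^n\Rightarrow W$ in the Skorokhod space $D=D(\mathbb R_+,\mathcal E)$.*

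(ii) *The same conclusion holds if the laws of the $Z^n$ are tight, (D3a) holds, and for some sequence $\beta_n\downarrow0$,*
$$\mathbb E\big[(\phi,x)^21_{\{|(\phi,x)|>\beta_n\}}*\nu^n_t\big]\to0 .$$

We deduce both parts from one statement. Fix an orthonormal basis $(e_k)$, and let $P_d$ be the orthogonal projection onto the span of $e_1,\dots,e_d$.

**Theorem B.** *Assume*

$$\mathbb E\big|(\phi,x)^2*\nu^n_t-c_\phi(t)\big|\to0, \tag{V}$$

$$\mathbb E\big[(\phi,x)^21_{\{|(\phi,x)|>\beta\}}*\nu^n_t\big]\to0. \tag{L}$$

*Then $Z^n\Rightarrow W$ in $D$ if and only if*

$$\lim_{d\to\infty}\limsup_{n\to\infty}\mathbb E\big[1\wedge\|Z^n-P_dZ^n\|_T\big]=0\quad\text{for all }T. \tag{T}$$

## 2. Earlier proofs and what is new

**The original proof.** The proof of Theorem A(i) in [RTW] has four stages:

1. It establishes a Hilbert-space Itô isometry by induction over the jumps and computes the operator-valued quadratic variation.
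2. It proves tightness through Métivier's criterion [M] and Aldous's condition.
3. It shows that limit points are continuous, using Skorokhod's representation theorem.
4. It identifies the limit through a local martingale problem.

For part (ii), [RTW] refer to Riedler's thesis, which adapts a characteristic-function argument of Kurtz [K]. That part takes tightness as a hypothesis. The sequel [RT] concerns a different process, the fluctuations around the deterministic limit.

**Other routes.** Functional central limit theorems for Hilbert-valued semimartingales go back at least to Lavrent'ev [La]. The shortest route to Theorem A that I know through the literature is to project onto finitely many coordinates and quote Rebolledo's martingale central limit theorem [R]; see also [EK, §7.1] and [JS, Ch. VIII]. This leaves most of the work inside the quoted theorem. Its standard proofs, surveyed by Whitt [W], again combine a tightness criterion with an identification of the limit. So does the recent treatment of Rémillard and Vaillancourt [RV].

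Closest in spirit to this note are Brown [Br], Loynes [Lo] and Aldous [A]. They derive tightness of martingales from finite-dimensional convergence and uniform integrability.

**What is new.** The contribution is the proof in §3, which includes the finite-dimensional case and so does not quote it. The main simplification is the inequality

$$\mathbb P\Big(\sup_{s\le t}|Y_s|\ge3\Big)\le \operatorname{Re}\mathbb Ee^{iY_t}-1+\tfrac12\mathbb EY_t^2$$

for square-integrable real martingales. The limits of the terms on the right are already known from the proof of finite-dimensional convergence. This removes stages 2–4 above, as well as the uniform integrability and Gaussian tail estimates of the Brown–Loynes route. I have not seen the inequality used in this way. Stage 1 reduces to a few lines about real processes.

The proof also shows that several hypotheses of Theorem A(i) can be weakened. In (D1), neither uniformity in the initial state nor $\kappa(0+)=0$ is needed. Condition (D3a) is needed only after integration in time. Lindeberg's condition replaces (D2) and (D3b). Conditions of this kind are familiar from the general theory, and I claim no priority for Theorem B as a statement.

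**Borrowed ideas.** The exponential in Step 1 is a variant of the usual one in martingale limit theory [JS, Ch. VIII]. The function $\cos u-1+u^2/2$ appears in the classical proof of Feller's converse to Lindeberg's theorem. Step 4 is the standard approximation argument [Bi, Theorem 3.2], written out.

### Tools

We use Doob's maximal inequalities, Lévy's continuity theorem in Euclidean space, and the following standard facts.

*The compensation formula* ([J, Proposition 3.1], [Da, §26]). In the augmented natural filtration of $X^n$, every predictable $h\ge0$ satisfies

$$\mathbb E[h*N^n_t]=\mathbb E[h*\nu^n_t]. \tag{2}$$

This expresses the definition of the jump rate. Given $\mathcal F_{\tau_k}$, the time and size of the next jump have law $\mathbb P(\tau_{k+1}\ge s\mid\mathcal F_{\tau_k})\,\nu^n_s(dx)\,ds$ on $s>\tau_k$, with $\nu^n_s$ evaluated along the flow. Integrating $h$ and summing over $k$ gives (2).

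If $h$ is complex, predictable and $\mathbb E[|h|*\nu^n_t]<\infty$ for all $t$, then $h*(N^n-\nu^n)$ is a martingale. This follows by applying (2), extended by linearity, to $h1_A1_{(s,t]}$ with $A\in\mathcal F_s$.

*The space $D$* ([EK, Ch. 3]). Taking the identity time change in the usual Skorokhod metric gives

$$\operatorname{dist}(w,w')\le \big(1\wedge\|w-w'\|_T\big)+e^{-T}. \tag{3}$$

Weak convergence can be tested on bounded Lipschitz functions.

Only for Theorem A(ii) and the necessity of (T), we also use that convergent sequences of laws on $D$ are tight, and that tightness implies *compact containment*: for all $T,\eta>0$ there is a compact $K\subset\mathcal E$ with $\inf_n\mathbb P(Z^n_t\in K\text{ for all }t\le T)\ge1-\eta$.

## 3. Proof of Theorem B

### Step 1. Variance and characteristic function

Fix $n$ and omit it from the notation. Given $0=t_0<\dots<t_m=T$ and $\phi_1,\dots,\phi_m\in\mathcal E$, put

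$$y(s,x)=\sum_{j=1}^m1_{(t_{j-1},t_j]}(s)\,(\phi_j,x),\qquad Y=y*(N-\nu),\qquad V=y^2*\nu .$$

Then $Y_T=\sum_j(\phi_j,Z_{t_j}-Z_{t_{j-1}})$. The process $V$ is absolutely continuous and nondecreasing, and it is integrable by (1).

**Lemma.** *The process $Y$ is a martingale with $\mathbb EY_t^2=\mathbb EV_t$. For every constant $v\ge0$,*

$$\big|\mathbb Ee^{iY_T}-e^{-v/2}\big|\le\mathbb E\big[(y^2\wedge|y|^3)*\nu_T\big]+\tfrac12\mathbb E|V_T-v|. \tag{4}$$

*Proof.* Put

$$S_t=\exp\big(iY_t-\tfrac12(v-V_t)^+\big),\qquad \rho(y)=e^{iy}-1-iy+\tfrac12y^2 .$$

Then $|S|\le1$, and $|\rho(y)|\le y^2\wedge|y|^3$ by Taylor's formula. On bounded intervals $Y$ has finitely many jumps and is absolutely continuous between them. The ordinary chain rule therefore gives

$$Y^2-V=(2Y_-y+y^2)*(N-\nu), \tag{5}$$

$$S-e^{-v/2}=\big[S_-(e^{iy}-1)\big]*(N-\nu)+\big[S_-\big(\rho(y)-\tfrac12y^21_{\{V\ge v\}}\big)\big]*\nu. \tag{6}$$

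The stopping times $\sigma_r=\inf\{t:|Y_t|+(1+y^2)*\nu_t>r\}$ increase to infinity. Up to $\sigma_r$ we have $|Y_-|\le r$ and $(1+y^2)*\nu\le r$. By (2), the process $Y$ and the integrals against $N-\nu$ in (5) and (6) are thus martingales when stopped at $\sigma_r$.

From (5), $\mathbb EY_{t\wedge\sigma_r}^2=\mathbb EV_{t\wedge\sigma_r}$. Doob's inequality and monotone convergence give

$$\mathbb E\sup_{s\le t}Y_s^2\le4\,\mathbb EV_t<\infty. \tag{7}$$

Letting $r\to\infty$, dominated convergence proves the first assertion.

Now take expectations in (6) at time $T\wedge\sigma_r$ and let $r\to\infty$. Since $\int_0^T1_{\{V_s\ge v\}}\,dV_s=(V_T-v)^+$, we obtain

$$|\mathbb ES_T-e^{-v/2}|\le\mathbb E\big[(y^2\wedge|y|^3)*\nu_T\big]+\tfrac12\mathbb E(V_T-v)^+ .$$

Finally, $|S_T-e^{iY_T}|\le\frac12(v-V_T)^+$, and (4) follows. ∎

### Step 2. Finite-dimensional distributions

Restore the index $n$, and take

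$$v=\sum_j\big(c_{\phi_j}(t_j)-c_{\phi_j}(t_{j-1})\big),$$

the variance of $\sum_j(\phi_j,W_{t_j}-W_{t_{j-1}})$. By (V), $\mathbb E|V^n_T-v|\to0$. Moreover,

$$y^2\wedge|y|^3\le\beta y^2+y^21_{\{|y|>\beta\}} .$$

By (L), the first term on the right of (4) therefore has upper limit at most $\beta v$, for every $\beta>0$. Hence

$$\mathbb E(Y^n_T)^2\to v,\qquad \mathbb Ee^{iY^n_T}\to e^{-v/2}. \tag{8}$$

The $\phi_j$ were arbitrary. By Lévy's theorem, the vector $\big((e_k,Z^n_{t_j}-Z^n_{t_{j-1}})\big)_{k\le d,\,j\le m}$ converges in law to the corresponding vector for $W$.

### Step 3. Oscillation between grid points

Let

$$\psi(u)=\cos u-1+\tfrac12u^2 .$$

This function is nonnegative, it is convex because $\psi''=1-\cos\ge0$, and it satisfies $\psi(u)\ge1$ for $|u|\ge3$.

Fix $\phi\in\mathcal E$, $\varepsilon>0$ and $0\le a<b$. Apply Steps 1 and 2 with $y=3\varepsilon^{-1}1_{(a,b]}(s)(\phi,x)$, so that $v=9\varepsilon^{-2}(c_\phi(b)-c_\phi(a))$. Doob's inequality for the submartingale $\psi(Y^n)$, followed by (8), gives

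$$\mathbb P\Big(\sup_{a\le t\le b}|(\phi,Z^n_t-Z^n_a)|>\varepsilon\Big)\le\mathbb E\psi(Y^n_b)\longrightarrow e^{-v/2}-1+\frac v2\le\frac{v^2}8 . \tag{9}$$

Now fix $T$, take the grid $t_j=jT/m$, and put

$$\omega_m(\phi,w)=\max_{1\le j\le m}\ \sup_{t_{j-1}\le t\le t_j}|(\phi,w_t-w_{t_{j-1}})| .$$

Summing (9) over the $m$ intervals yields

$$\limsup_n\mathbb P\big(\omega_m(\phi,Z^n)>\varepsilon\big)\le\frac{81\,c_\phi(T)}{8\varepsilon^4}\,\max_j\big(c_\phi(t_j)-c_\phi(t_{j-1})\big).$$

The right side tends to zero as $m\to\infty$, because $c_\phi$ is continuous. Consequently

$$\lim_{m\to\infty}\limsup_n\mathbb E\big[1\wedge\omega_m(\phi,Z^n)\big]=0. \tag{10}$$

### Step 4. Conclusion

Assume (T). For a path $w$ with $w_0=0$, let $\Pi w$ equal $P_dw_{t_{j-1}}$ on $[t_{j-1},t_j)$ and $P_dw_T$ on $[T,\infty)$. Then

$$\|w-\Pi w\|_T\le\|w-P_dw\|_T+\sum_{k\le d}\omega_m(e_k,w). \tag{11}$$

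Let $\Phi:D\to\mathbb R$ be bounded and $1$-Lipschitz. Then $\Phi(\Pi w)$ is a bounded continuous function of the $dm$ numbers $(e_k,w_{t_j}-w_{t_{j-1}})$. By Step 2, $\mathbb E\Phi(\Pi Z^n)\to\mathbb E\Phi(\Pi W)$. Using (3), we get

$$\limsup_n|\mathbb E\Phi(Z^n)-\mathbb E\Phi(W)|\le\limsup_n\mathbb E\big[1\wedge\|Z^n-\Pi Z^n\|_T\big]+\mathbb E\big[1\wedge\|W-\Pi W\|_T\big]+2e^{-T}.$$

Let $m\to\infty$ and then $d\to\infty$. The first term on the right tends to zero by (11), (10) and (T). The second tends to zero by (11) and bounded convergence, since $W$ is continuous and $P_d\to I$ uniformly on the compact set $W([0,T])$. Letting $T\to\infty$ proves that $Z^n\Rightarrow W$.

Conversely, convergence implies tightness. Tightness implies (T), by compact containment and the uniform convergence $P_d\to I$ on compact sets. ∎

## 4. Proof of Theorem A

In both parts, (D3a) implies (V) by the triangle inequality.

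(i) By (2) and (D3b), $\mathbb E[1_{\{\|x\|>R\}}*\nu^n_t]=0$. The expectation in (L) is therefore at most $R^2\|\phi\|^2$ times the one in (D2), so (L) holds.

Averaging (D1) over the initial state gives $\mathbb E[(e_k,x)^2*\nu^n_T]\le\gamma_k\kappa(T)$. (If the initial state is allowed to be exceptional, use the Markov property at a time $s>0$ and let $s\downarrow0$.) By Parseval's identity and (7),

$$\mathbb E\|Z^n-P_dZ^n\|_T^2\le\sum_{k>d}\mathbb E\sup_{t\le T}(e_k,Z^n_t)^2\le4\kappa(T)\sum_{k>d}\gamma_k .$$

This proves (T), and Theorem B applies.

(ii) For fixed $\beta>0$ we eventually have $\beta_n\le\beta$, so (L) holds. Tightness implies (T), as shown in Step 4. Theorem B applies again. ∎

## 5. The other general results of [RTW]

For completeness we also derive the Itô isometry and the law of large numbers.

**The Itô isometry** [RTW, Theorem 3.1]. Apply the Lemma with $y=(e_k,x)$ on $(0,t]$ and sum over $k$. This gives

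$$\mathbb E\|Z^n_t\|^2=\mathbb E\big[\|x\|^2*\nu^n_t\big].$$

So $Z^n$ is square integrable. It is an $\mathcal E$-valued martingale because all its coordinates are martingales.

**The law of large numbers** [RTW, Theorem 4.1]. The argument here is the original one in condensed form.

Write $p^n=z^n(\Theta^n)$. Between jumps, $U^n$ is a weak solution of

$$\dot U^n=\mathcal A(p^n,U^n),\qquad \mathcal A(p,u)=A(p)u+B(p,u),$$

in an evolution triple $\mathcal V\subset H\subset\mathcal V^*$. Weak solutions lie locally in $L^2(\mathcal V)\cap H^1(\mathcal V^*)$. The deterministic limit $(u,p)$ solves $\dot u=\mathcal A(p,u)$ weakly, with $p_t=p_0+\int_0^tF(p,u)\,ds$.

Put $g_n=\|U^n-u\|_H^2+\|p^n-p\|^2$. The Lipschitz hypotheses of [RTW, §4] give a constant $L=L(T)\ge0$ such that, for $t\le T$,

$$\int_0^t\langle\mathcal A(p^n,U^n)-\mathcal A(p,u),U^n-u\rangle\,ds\le L\int_0^tg_n\,ds,$$

$$\Big(\int_0^t\|F(p^n,U^n)-F(p,u)\|\,ds\Big)^2\le L\int_0^tg_n\,ds .$$

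They are stated there for $t=T$ and arbitrary paths. For $t<T$, replace $(p^n,U^n)$ by $(p,u)$ after time $t$. The remaining hypotheses (C1)–(C3) say that

$$\delta_n=\|U^n_0-u_0\|_H+\|p^n_0-p_0\|+\|M^n\|_T+\int_0^T\|b^n(X^n_s)-F(p^n_s,U^n_s)\|\,ds$$

tends to zero in probability. The assertion is that $\sup_{t\le T}g_n(t)\to0$ in probability.

Apply the energy identity $\frac d{dt}\|w\|_H^2=2\langle\dot w,w\rangle$ to $w=U^n-u$ between jumps. Since $w$ is continuous, this gives

$$\|U^n_t-u_t\|_H^2\le\delta_n^2+2L\int_0^tg_n\,ds .$$

Subtracting the equation for $p$ from $p^n_t=p^n_0+\int_0^tb^n(X^n_s)\,ds+M^n_t$ gives

$$\|p^n_t-p_t\|^2\le2\delta_n^2+2L\int_0^tg_n\,ds .$$

Add the two bounds. Gronwall's lemma yields $\sup_{t\le T}g_n(t)\le3\delta_n^2e^{4LT}$, which tends to zero in probability. ∎
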